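\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Invariant Tori of Pentagram Spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{\hfill$\spadesuit$\medskip}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cC{{\cal C}}
\def\cI{{\cal I}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\pa{{\sf a}}
\def\pb{{\sf b}}
\def\pc{{\sf c}}
\def\pd{{\sf d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

\section{Introduction}

The {\it pentagram map\/} $T$ replaces a polygon by the one cut out by its
shortest diagonals [{\bf Sch1}]. In [{\bf Sch4}], Schwartz introduced
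{\it pentagram spirals\/}, infinite polygonal paths that return to themselves
after $k$ applications of $T$. A properly locally convex spiral of type $(n,k)$
is generated by a {\it seed\/}: a strictly convex polygon $A_1,\dots,A_n$ with a
marked point $B_j$ inside each of its last $k$ edges $A_jA_{j+1}$. Here $n\ge4$
and $1\le k<n$. The projective classes of seeds form a cell $\cC(n,k)$ of
dimension $2n+k-8$, and moving one step along the spiral defines the
{\it shift map\/} $T_{n,k}$ of this cell. We also allow $k=0$ when $n\ge5$. Then
$\cC(n,0)$ is the space of convex $n$-gons, and $T_{n,0}$ is cyclic relabeling.

Schwartz proved that the orbits of $T_{n,k}$ have compact closure
[{\bf Sch4}, Theorem 1.2]. He conjectured much more [{\bf Sch4}, \S7.5]: the cell
should decompose into flat tori, each orbit should lie in finitely many of them,
and a power of $T_{n,k}$ should translate each one. The closest results known to
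us are these.

\begin{enumerate}
\item For $k=0$, Ovsienko, Schwartz and Tabachnikov [{\bf OST2}] and Soloviev
[{\bf Sol}] proved that {\it almost every\/} pentagram orbit is quasi-periodic.
Twisted polygons were treated earlier in [{\bf OST1}].

\item Mar\'\i\ Beffa [{\bf MB}] found a Lax representation and conserved
quantities for twisted spirals of type $(n,1)$ with $n\not\equiv1 \pmod 3$.

\item Izosimov and Pylyavskyy [{\bf IP}] placed the spirals within a geometric
version of the dimer model and obtained incidence theorems for them.
\end{enumerate}

We prove the conjecture for every type and every orbit. Put
\begin{equation}\label{genus}
g=\Big\lceil\frac n2\Big\rceil+\Big\lceil\frac{n+k}2\Big\rceil-5 .
\end{equation}

\begin{theorem}\label{tori}
There is a proper real analytic map $\cI$ from $\cC(n,k)$ to a Euclidean space
with the following properties.
\begin{enumerate}
\item Every nonempty fiber of $\cI$ is a single embedded analytic torus, possibly
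a point, of dimension at most $g$. It has a natural flat structure.
\item The fibers of dimension $g$ cover an open dense set of full measure.
\item The maps $T_{n,k}$ and $T$ permute the fibers. Their squares preserve every
fiber and act on it by translations. If $n$ and $n+k$ are odd, so do the maps
themselves.
\end{enumerate}
\end{theorem}

For $k=0$ this removes the word ``almost'' from the result of [{\bf OST2}] and
[{\bf Sol}]: {\it every convex polygon has a quasi-periodic pentagram orbit.}
The main point is that convexity controls all the singularities of the spectral
curve. We neither use nor construct a Poisson structure.

Properness comes from Schwartz's invariant $Z$, a product of cross ratios. In \S4
we prove his conjecture about this function [{\bf Sch4}, \S7.3], together with its
analogue for polygons.

\begin{theorem}\label{max}
The function $Z$ has exactly one critical point on $\cC(n,k)$, its global maximum.
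This point is the only fixed point of $T_{n,k}$. It is the logarithmic pentagram
spiral when $k\ge1$, and the regular polygon when $k=0$.
\end{theorem}

We prove Theorem \ref{tori} in \S5 and \S6, and give two applications in \S7. The
first was found by computer and stated without proof in [{\bf Sch4}, \S7.1].

\begin{corollary}\label{period}
The maps $T_{4,1}^2$, $T_{4,2}^2$ and $T_{5,1}^8$ are identity maps.
\end{corollary}

The second concerns Euclidean shape. In \S3 we attach to a seed a linear operator
$G$ on $\R^3$, which extends Glick's operator for polygons [{\bf Gli}]. It singles
out an affine chart, centered at the limit point, and induces a linear map
$\overline G$ of that chart. Let $S^{(j)}$ be the $j$th iterate of the seed under
$T_{n,k}$, or under $T$ when $k=0$, drawn in this chart.

\begin{theorem}\label{shape}
If $\overline G$ has non-real eigenvalues, then the ratio of circumradius to
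inradius of $S^{(j)}$ is bounded. If $\overline G$ has distinct real eigenvalues,
then $S^{(j)}$ flattens exponentially fast along one of the eigendirections. For
every type with $k\ge1$, the second case holds on a nonempty open set.
\end{theorem}

Schwartz asked whether, for some types, all spirals stay boundedly close to being
invariant under a homothety [{\bf Sch4}, \S7.2]. We read this as requiring that the
rescaled seeds do not degenerate, and then the answer is no. Flattening was proved
for pentagons in [{\bf Sch1}]. Zwierzy\'nski [{\bf Zwi}] obtained a dichotomy of
this kind for projectively periodic polygons, and conjectured the selection of an
eigendirection for general polygons. We do not treat the case of a repeated
eigenvalue.

Several of our tools are borrowed. The spectral parameter is the scaling symmetry
of [{\bf Sch3}] and [{\bf OST1}], whose use for spirals was proposed in
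[{\bf Sch4}] and taken up in [{\bf MB}]. Aboud and Izosimov [{\bf AI}] identified
Glick's operator with a derivative of the monodromy. The passage from matrices to
line bundles follows [{\bf MM}] and [{\bf Bea}]. Our count of real ovals is modeled
on the theory of Hill's equation, on [{\bf McK}], and on [{\bf KO}]. Izosimov
[{\bf Izo}] used convexity to bound the spectral genus of a polygon projectively
equivalent to its pentagram image.

\section{Preliminaries}

\subsection{Labeling the Tiling}

Put $m=n-k\ge1$. Let $\sigma,\tau$ be a basis of $\Z^2$, and let
$\omega=m\sigma+k\tau$. We label the vertices of a spiral or polygon, and of all
its images under powers of $T$, as $P_x$ with $x\in\Z^2$. Adding $\sigma$ moves one
step along a path, and
$$P_{x+2\sigma-\tau}=(P_{x-\sigma}P_{x+\sigma})\cap(P_xP_{x+2\sigma}).$$
In this notation the construction of [{\bf Sch4}, \S3] has the following
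properties, which are also familiar when $k=0$.

\begin{itemize}
\item[(a)] The points $P_{x+\tau-2\sigma},P_x,P_{x+\sigma},P_{x+\tau}$ are distinct
and lie in this order on a line $\ell_x$, and $\ell_x\ne\ell_{x+\sigma}$.
\item[(b)] $P_{x+\omega}=P_x$.
\item[(c)] Given $x$, put $x_1=x$, and let $x_{i+1}=x_i+\sigma$ for $1\le i\le m$
and $x_{i+1}=x_i+\tau$ for $m<i\le n$. The points $A_i=P_{x_i}$, with marked points
$B_i=P_{x_i+\sigma}$ for $i>m$, form a seed $S_x$.
\end{itemize}

The polygons of $S_{x+\sigma}$ and $S_{x-\tau}$ come from that of $S_x$ by cutting
off $k$ and $m$ corners respectively, one at a time. In particular the seeds are
nested, and the whole picture lies in an affine chart. Each $P_x$ is obtained from
$S_0$ by finitely many joins and meets prescribed by (a) and (b). The maps
$R_x:S_0\mapsto S_x$ give an analytic action of $\Z^2$ on $\cC(n,k)$, with
$T_{n,k}=R_\sigma$ and $T=R_{2\sigma-\tau}$.

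Let $V_x=(P_x,1)\in\R^3$. By (a),
\begin{equation}\label{lines}
V_{x+\tau}=\alpha_xV_{x+\sigma}-\beta_xV_x,\qquad
V_{x+\tau-2\sigma}=\gamma_xV_x-\varepsilon_xV_{x+\sigma},
\end{equation}
with positive coefficients. When a seed $S_x$ is fixed we abbreviate the subscript
$x_i$ to $i$, taken mod $n$.

\subsection{Three Standard Facts}

{\bf Perron--Frobenius} [{\bf Van}]. Let $K$ be a closed pointed convex cone with
interior. A linear map sending $K-\{0\}$ into the interior of $K$ has a unique
eigendirection in $K$. It is interior, and its eigenvalue is positive,
algebraically simple, and larger than the moduli of the others.

\medskip\noindent
{\bf Discriminants.} Let $\Gamma$ be a compact Riemann surface with function field
$\C(s,z)$, where $z$ is integral over the local ring $\cO$ of a point $s_*\in\C$.
The discriminant of $z$ vanishes at $s_*$ to order $r+2\delta$. Here $r$ is the
total ramification of $s$ above $s_*$, and $\delta$ is the codimension of $\cO[z]$
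in the ring of functions regular above $s_*$. We call $\delta$ the {\it defect\/}.

\medskip\noindent
{\bf Real curves} [{\bf GH}]. Let $\Gamma$ be a smooth real curve of genus $g'$
with real points. Then $\Gamma(\R)$ has at most $g'+1$ components (Harnack's
inequality). The real line bundles of a given degree form finitely many cosets of a
$g'$-dimensional torus. Two of them lie in the same coset exactly when they are
orientable over the same components of $\Gamma(\R)$.

\section{The Monodromy}

\subsection{A Flat Connection}

Let $h_x$ be the linear functional with $h_x(V_{x\pm\sigma})=0$ and $h_x(V_x)=-1$.
It vanishes on $\ell_{x+\sigma-\tau}$. Put $e_x=h_x+\beta_xh_{x+\tau}$.

Applying $h_{x+\tau}$ to Equation \ref{lines} gives $\beta_xh_{x+\tau}(V_x)=1$.
Hence $e_x$ vanishes on $\ell_x$. Now $e_{x+\sigma}$ and $h_{x+\tau}$ both vanish on
$\ell_{x+\sigma}$, and evaluation on $V_{x+\tau}$ shows that
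\begin{equation}\label{eh}
e_{x+\sigma}=\alpha_xh_{x+\tau},\qquad e_{x+\sigma}(V_x)=\alpha_x/\beta_x>0 .
\end{equation}
For a parameter $s$, put $t=1-s$ and
$$H_x=I+t\,V_x\otimes h_x,\qquad E_x=I+t\,V_x\otimes e_x .$$
These matrices have determinants $s$ and $1$. They are projectively natural, and do
not change if the lifts $V_x$ are rescaled.

\begin{lemma}\label{flat}
There are matrices $F_x(s)$ with $F_0=I$, $F_{x+\sigma}=F_xH_x$ and
$F_{x+\tau}=F_xE_x$. The vectors $\psi_x=F_xV_x$ satisfy
\begin{equation}\label{frame}
F_x(V_{x-\sigma},V_x,V_{x+\sigma})=(s\psi_{x-\sigma},\psi_x,\psi_{x+\sigma}),
\end{equation}
\begin{equation}\label{psi}
\psi_{x+\tau}=\alpha_x\psi_{x+\sigma}-\beta_x\psi_x,\qquad
s\psi_{x+\tau-2\sigma}=\gamma_x\psi_x-\varepsilon_x\psi_{x+\sigma}.
\end{equation}
\end{lemma}

\startproof
We need $H_xE_{x+\sigma}=E_xH_{x+\tau}$. Neither side has a $t^2$ term, since
$h_x(V_{x+\sigma})=e_x(V_{x+\tau})=0$. By Equations \ref{lines} and \ref{eh}, the
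coefficient of $t$ on each side is
$V_x\otimes h_x+\alpha_xV_{x+\sigma}\otimes h_{x+\tau}$.

Equation \ref{frame} holds because $H_x$ fixes $V_{x+\sigma}$ and multiplies $V_x$
by $s$. Since $E_x$ fixes $V_{x+\tau}$, we have $F_xV_{x+\tau}=\psi_{x+\tau}$. For
$y=x+\tau-\sigma$ we have $F_yH_y=F_xE_x$, and both $H_y$ and $E_x$ fix
$V_{y-\sigma}$. So $F_xV_{y-\sigma}=s\psi_{y-\sigma}$. Now apply $F_x$ to Equation
\ref{lines}.
\endproof

The {\it monodromy\/} of the seed $S_x$ is
$$M_x=L_1\cdots L_n,\qquad L_i=I+t\,V_i\otimes f_i,\qquad
f_i=\begin{cases}h_i,&i\le m,\\ e_i,&i>m.\end{cases}$$
Write $M=M_0$. Then $M_x=F_x^{-1}MF_x$ and $M\psi_x=\psi_{x+\omega}$. Hence
\begin{equation}\label{curve}
\det(wI-M)=w^3-p(s)w^2+q(s)w-s^m
\end{equation}
is invariant under all the maps $R_x$.

The matrix $N=(M-I)/t$ is polynomial in $s$. Put
$$G=N(1)=\sum_{i=1}^nV_i\otimes f_i .$$
Since $F_x(1)=I$, every seed $S_x$ gives the same $G$. When $k=0$, Glick's operator
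is $G+nI$.

\subsection{The Perron Eigenvector}

The zero line of $h_i$ joins the two neighbors of $A_i$ among the $n+k$ points of
the seed. For $i>m$, the functional $e_i=h_i+\beta_ih_{i+1}$ vanishes on the edge
$A_iA_{i+1}$. Convexity therefore gives
\begin{equation}\label{signs}
f_i(V_{i+1})=0,\qquad f_i(V_{i-1})\ge0,\qquad f_i(V_j)>0\quad(j\ne i,i\pm1).
\end{equation}

\begin{lemma}\label{perron}
There is an eigenvector $u_x(s)$ of $M_x$, with last coordinate $1$, which is
analytic on $[0,\infty]$ and has the following properties.
\begin{enumerate}
\item For $0<s<\infty$ it lies over the interior of $S_x$, and $F_xu_x$ is a multiple
of $u_0$. The corresponding eigenvalue of $N(s)$ is simple.
\item $u_x(0)=V_{x+2\sigma-\tau}$ and $u_x(\infty)=V_{x-\tau}$. The corresponding
eigenvalues of $M_x(0)$ and of $(s^{-k}M_x^{-1})(\infty)$ are simple.
\item Its eigenvalue $w_0(s)$ satisfies $w_0\sim w_\infty s^{-k}$ at infinity, and
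$$w_0(0)=\tr\prod_{i=1}^n(I+V_i\otimes h_i)>1,\qquad
\frac1{w_\infty}=\prod_{i=1}^nf_i(V_{i+2}).$$
\end{enumerate}
\end{lemma}

\startproof
Let $K$ be the cone over $S_x$. For $0<s<1$, Equation \ref{signs} shows that each
$L_i$ preserves $K$ and that $M_xV_j\in c(V_j+V_{j+2})+K$ for some $c>0$. This set is
interior to $K$, so Perron--Frobenius applies. For $s>1$ it applies to $M_x^{-1}$,
because $L_i^{-1}$ is obtained from $L_i$ by replacing $t$ with $1-1/s$ or with
$s-1$. For $s=1$ it applies to $G+2I$. Simplicity and uniqueness make $u_x$ analytic
on $(0,\infty)$. For $s\ne1$ its eigenvalue is the one of extreme modulus, and so is
independent of $x$. This gives the first statement.

Now take $s=0$. The matrix $H_y(0)$ is the projection along $V_y$ onto $\ker h_y$,
and $E_y(0)$ agrees with $H_y(0)$ on $\ker h_{y+\tau}$. Put
$U_y=V_{y+2\sigma-\tau}\in\ker h_y$. The points $V_y,U_y,U_{y+\sigma},U_{y+\tau}$ lie
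in this order on a line. So $H_y(0)$ sends each of the last two to a multiple of
$U_y$ by a factor greater than $1$. Thus $U_x$ is an eigenvector of $M_x(0)$ with
eigenvalue greater than $1$. The image of $M_x(0)$ lies in $\ker h_x$, and there
$M_x(0)$ agrees with $\prod H_i(0)$. This last product has rank one, because
$H_1(0)H_2(0)$ kills $V_1$ and $V_2$. So the other two eigenvalues vanish, and the
claims at $0$ follow.

As $s\to\infty$ we have $H_y^{-1}\to H_y(0)$ and $E_y^{-1}/s\to V_y\otimes e_y$. These
limits send $V_{y-\tau}$ to positive multiples of $V_{y+\sigma-\tau}$ and $V_y$
respectively. Indeed, $P_{y+\sigma-\tau}$ lies between $P_{y-\tau}$ and $P_y$, and also
between $P_{y-\sigma}$ and $P_{y+\sigma}$, while $e_y(V_{y-\sigma})>0$. So $V_{x-\tau}$
is an eigenvector of the limit of $s^{-k}M_x^{-1}$, with positive eigenvalue. This
limit has rank one, as the contribution of $L_2^{-1}L_1^{-1}$ already does. Finally,
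the coefficient of $s$ in $\wedge^2L_i$ sends $V_{i+1}\wedge V_{i+2}$ to
$f_i(V_{i+2})V_i\wedge V_{i+1}$. Hence $\prod f_i(V_{i+2})$ is an eigenvalue of the
coefficient of $s^n$ in $\wedge^2M_x\cong s^m(M_x^{-1})^{\top}$. It is nonzero, so it
equals $1/w_\infty$.
\endproof

The eigenvector $u_0(1)$ of $G$ lies over the interior of every seed, so it is the
limit point. The corresponding left eigenvector is positive on every seed. We take
its zero line as the line at infinity and the limit point as the origin, and call
this the {\it canonical chart\/}. We identify it linearly with $\R^3/\R u_0(1)$, on
which $G$ induces $\overline G$.

\section{The First Invariant}

\subsection{A Formula for the Invariant}

Fix $y$ and let $v_i=P_{y+(i-2)\sigma}$. The two corner invariants at $P_y$ are
$$\chi_y^-=[v_0,v_1,(v_0v_1)(v_2v_3),(v_0v_1)(v_3v_4)],\qquad
[a,b,c,d]=\frac{(a-b)(c-d)}{(a-c)(b-d)},$$
and the number $\chi_y^+$ obtained by reversing $v_0,\dots,v_4$. Attach $\chi_y^-$ to
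the lattice step from $y+\sigma-\tau$ to $y$, and $\chi_y^+$ to the step from $y$ to
$y+2\sigma-\tau$. The invariant $Z$ of [{\bf Sch4}, \S4.4] is the product of the
labels along a path from $0$ to $\omega$ with $n+k$ steps of the first kind and $n$ of
the second. For $k=0$ it is the product of all the corner invariants.

\begin{lemma}\label{Z}
$Z=w_\infty/w_0(0)$.
\end{lemma}

\startproof
Let $\lambda_y$ be the left eigenvector of $M_y$ for $w_0$, normalized by
$\lambda_y(u_y)=1$. It is analytic on $[0,\infty]$. Let $j$ be the $\tau$-coordinate of
$y$. By the proof of Lemma \ref{perron}, $\lambda_0F_y$ is $\lambda_y$ times a scalar
which is regular at $0$ and is $O(s^{-j})$ at $\infty$. By Equation \ref{frame}, the
limits
$$a_y=\lim_{s\to0}\lambda_0(\psi_y),\qquad
d_y=\lim_{s\to\infty}s^{j+1}\lambda_0(\psi_y)$$
exist. Neither function is identically zero, since $\lambda_0$ cannot kill all of
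$V_{-\sigma},V_0,V_\sigma$.

Pass to the limit in Equation \ref{psi}. On the last three points of any $\ell_y$, the
function $a$ agrees with a linear functional vanishing at the first point. On the first
three, $d$ agrees with a linear functional vanishing at the last. In particular $a$ and
$d$ never vanish. Put $r=d/a$.

Let $x=y+\sigma-\tau$, so that $P_x=(v_0v_2)(v_1v_3)$. We can compute $a_y/a_x$ with a
functional vanishing at $v_0$. We can compute both $d_y/d_{x+\sigma}$ and
$d_{x+\sigma}/d_x$ with one vanishing on the line $v_3v_4$. Therefore
$$r_y/r_x=[v_0,P_x,v_2,(v_0v_2)(v_3v_4)]=\chi_y^-,$$
where the last step is projection from $v_3$. Symmetrically,
$r_{x+\sigma}/r_y=\chi_y^+$. The product defining $Z$ telescopes to
$r_\omega/r_0=w_\infty/w_0(0)$.
\endproof

\subsection{Logarithmic Convexity}

In this subsection we use different lifts. A convex $n$-gon has a unique normal form
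with $V_1=(1,0,0)$, $V_{n-1}=(0,0,1)$, $V_n=(0,-1,0)$ and
$$V_{i+1}=V_i+\xi_i\,(0,1,\zeta_1+\dots+\zeta_i),\qquad 1\le i\le n-3,$$
where $\xi_i,\zeta_i>0$ and $\xi_1=\zeta_1=1$. Lift $B_j$ to $V_j+\eta_jV_{j+1}$. The
variables $\xi,\zeta,\eta$ identify $\cC(n,k)$ with $\R_{>0}^{2n+k-8}$.

Write $|i,j,l|=\det(V_i,V_j,V_l)$. For $i<j<l\le n-2$ we have
$$|i,j,l|=\sum_{i\le a<j\le b<l}\xi_a\xi_b(\zeta_{a+1}+\dots+\zeta_b).$$
Also $|i,j,n-1|$ and $|i,j,n|$ are the last two coordinates of $V_j-V_i$, and
$|i,n-1,n|=1$. So all cyclically ordered determinants are polynomials with positive
coefficients, and each $|i-1,i,i+1|$ is a monomial. Moreover
\begin{equation}\label{hformula}
h_i(V_j)=\frac{\eta_{i-1}|i,i+1,j|+|i-1,i+1,j|+\eta_i^{-1}|i-1,i,j|}{|i-1,i,i+1|},
\end{equation}
where a term involving the $\eta$ of an unmarked edge is omitted. For $i>m$ we have
$f_i=h_i+h_{i+1}/\eta_i$.

\begin{lemma}\label{proper}
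The function $1/Z$ is a Laurent polynomial in $\xi,\zeta,\eta$ with positive
coefficients. For $c>0$, the set $\{Z\ge c\}$ is compact.
\end{lemma}

\startproof
We use Lemmas \ref{perron} and \ref{Z}. The product $H_1(0)H_2(0)$ equals
$$\big(V_3+h_1(V_3)V_1+h_2(V_3)V_2\big)\otimes\phi,\qquad
\phi(V_j)=|1,2,j|/|1,2,3| .$$
Each $H_i(0)$ kills $V_i$ and sends every other $V_j$ to $V_j+h_i(V_j)V_i$. So $w_0(0)$
is a polynomial in the $\phi(V_j)$ and the $h_i(V_j)$, $j\ne i$, whose coefficients are
nonnegative and independent of $k$. With Equation \ref{hformula} and the formula for
$1/w_\infty$, this proves the first claim. It also shows, for $n\ge5$, that erasing the
marked points does not decrease $Z$.

For polygons the compactness is due to Schwartz [{\bf Sch2}]. Here is a short argument.
The corner invariants lie in $(0,1)$, so $Z\ge c$ confines them to $[c,1]$. Rescale the
lifts $V_i$, $i\in\Z$, by positive factors so that
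$V_{i+3}=V_{i+2}-\kappa_iV_{i+1}+\kappa_i'V_i$. The corner invariants are then
$\kappa_i$ and $\kappa_i'/(\kappa_{i-1}\kappa_i)$, so all coefficients lie in $[c^3,1]$.
With $V_1,V_2,V_3$ fixed, any sequence of such polygons subconverges to a closed weakly
convex polygon with no three consecutive vertices collinear. Such a polygon is strictly
convex.

Thus $\xi,\zeta$ stay in a compact set when $Z\ge c$. (This is automatic for $n=4$.)
All the factors $f_i(V_{i+2})$ are then bounded away from zero, and their product is at
most $1/c$. For a marked edge $j$, Equation \ref{hformula} gives
$f_j(V_{j+2})\ge c'/\eta_j$ and $f_{j+1}(V_{j+3})\ge c'\eta_j$ with $c'>0$ uniform. So
$\eta$ stays in a compact set too.
\endproof

In logarithmic coordinates, $1/Z$ is convex, analytic, and tends to infinity at
infinity. Its critical points are its minima. If there were two, it would be constant on
a segment and hence on a whole line, which is impossible. (Compare [{\bf Gal}].) So $Z$
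has a unique critical point, its maximum. Since $Z$ is invariant, $T_{n,k}$ fixes this
point.

\subsection{The Fixed Point}

To finish the proof of Theorem \ref{max}, consider any fixed point of $T_{n,k}$. Some
projective map $\Sigma$ sends each $P_x$ to $P_{x+\sigma}$. It commutes with $G$, so it
is linear in the canonical chart. The linear map $\Sigma'=\alpha_0\Sigma-\beta_0I$ sends
$P_x$ to $P_{x+\tau}$ for $x\in\Z\sigma$, and hence for all $x$ by naturality of $T$.
Corresponding eigenvalues $z,z'$ of $\Sigma,\Sigma'$ satisfy
$$z'=\alpha_0z-\beta_0=z^2(\gamma_0-\varepsilon_0z).$$
Since $0<\beta_0/\alpha_0<1<\gamma_0/\varepsilon_0$, a real solution has $z,z'>0$. Its
eigenfunctional would have constant sign on all the $P_x$. This is impossible, because
the seed surrounds the origin.

So we may identify the chart with $\C$ in such a way that $P_{i\sigma+j\tau}=z^iz'^j$ and
the seeds run counterclockwise. Intersecting two diagonals gives
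$z'=z^2(1+\bar z)/(z+\bar z)$. The relation $z^mz'^k=1$ is then Schwartz's equation for
the logarithmic pentagram spiral.

It remains to prove uniqueness. The three segments of $\ell_0$ in (a) subtend positive
angles $\theta_1,\theta,\theta_2$ at the origin. Here
$\theta=\arg z=\theta_1+\theta_2$, so $\theta<\pi/2$ and $\theta_1=\arg(1+z)$. The seed
winds once around the origin. This fact and the law of sines in the triangle $0,1,1+z$
turn $z^mz'^k=1$ into
$$n\theta+k\theta_2=2\pi,\qquad
\Big(\frac{\sin\theta_1}{\sin\theta_2}\Big)^n
\Big(\frac{\tan\theta}{2\sin\theta_2}\Big)^k=1,$$
with $|z|=\sin\theta_1/\sin\theta_2$. For $k=0$ we get $z=e^{2\pi i/n}$. For $k\ge1$, the
first equation makes $\theta_2$ decrease and $\theta_1$ increase with $\theta$. The left
side of the second equation is then strictly increasing, so there is only one solution.
This proves Theorem \ref{max}.

\section{The Spectral Curve}

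\subsection{Oscillation}

A bar denotes passage to the plane $\R^3/\R u_0(s)$, which we identify with the fixed
plane spanned by $V_0$ and $V_\sigma$.

By Lemma \ref{perron}, the point $u_x(s)$ lies strictly inside the angle
$P_{x-\sigma}P_xP_{x+\sigma}$ for every $s\in[0,\infty]$. Indeed, this angle contains the
angle of $S_x$ at $P_x$, and the rays from $P_x$ to $u_x(0)$ and $u_x(\infty)$ cross the
open segment $P_{x-\sigma}P_{x+\sigma}$. So in the basis $V_{x-\sigma},V_x,V_{x+\sigma}$
the outer coordinates of $u_x$ are positive. The middle one vanishes at $s=0$. Applying
Equation \ref{frame} and shifting the index, we get
\begin{equation}\label{hill}
\bar\psi_{x+2\sigma}=-s\,(\mu_x\bar\psi_x+\nu_x\bar\psi_{x+\sigma}),
\end{equation}
where $\mu_x,\nu_x$ are analytic on $[0,\infty]$, $\mu_x>0$, and $\nu_x(\infty)=0$.

For $0<s<\infty$ the pair $\Phi_x=(\bar\psi_x,s^{-1/2}\bar\psi_{x+\sigma})$ is a basis,
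since $u_x,V_x,V_{x+\sigma}$ is one. All these bases have the same orientation, as we see
at $s=1$. We have $\Phi_{x+\sigma}=\sqrt s\,\Phi_xX_x$ and
$\Phi_{x+\tau}=(1+\sqrt s)\Phi_xY_x$, where
$$X_x=\begin{pmatrix}0&-\mu_x\\1&-\sqrt s\,\nu_x\end{pmatrix},\qquad
Y_x=\frac{\sqrt s\,X_x\diag(\alpha_x,\alpha_{x+\sigma})-\diag(\beta_x,\beta_{x+\sigma})}
{1+\sqrt s}.$$
Thus in the basis $\Phi_0$,
\begin{equation}\label{W}
\overline M=s^{m/2}(1+\sqrt s)^k\,W,\qquad W=X_1\cdots X_mY_{m+1}\cdots Y_n .
\end{equation}
Every factor of $W$ extends continuously to $[0,\infty]$ with positive determinant. In
particular, the eigenvalues of $\overline M$ have exact order $s^{m/2}$ at $0$ and
$s^{n/2}$ at $\infty$.

\begin{lemma}\label{oscillate}
There are numbers $0<s_0<\dots<s_g<\infty$, with $s_0<1$, at which the quadratic form
$Q_s(v)=\det(v,\overline N(s)v)$ is definite, with alternating signs.
\end{lemma}

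\startproof
For $0<s<\infty$, each factor of $W$ has positive lower left entry. Lift its action on
the circle of directions to $\R$ so that $0$ goes into $(0,\pi)$, and extend these lifts
continuously to $[0,\infty]$. Let $\pi\rho(s)$ be the translation number of their
composition. It is continuous in $s$.

At $s=0$ and $s=\infty$ all the lifts preserve $(\pi/2)\Z$. Each $X$ advances this set by
$\pi/2$. Each $Y$ advances it by $\pi$ at $0$ and by $\pi/2$ at $\infty$. At $s=1$, the
partial products send the direction $0$ to the directions of $A_2,\dots,A_n,A_1$ as seen
from an interior point, with increments in $(0,\pi)$. Hence
$$\rho(0)=\frac{n+k}2,\qquad\rho(1)=2,\qquad\rho(\infty)=\frac n2 .$$

If $j<\rho(s)<j+1$ for an integer $j$, then every direction advances by an angle in
$(j\pi,(j+1)\pi)$. So $Q_s(v)=\det(v,\overline Mv)/t$ is definite, with the sign of
$(-1)^jt$. In $(0,1)$ choose successive points with
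$j=\lceil(n+k)/2\rceil-1,\dots,2$. In $(1,\infty)$ choose successive points with
$j=2,\dots,\lceil n/2\rceil-1$; there are none if $n=4$. This gives $g+1$ points. The
signs alternate across $s=1$ as well, because $t$ changes sign there.
\endproof

\subsection{Counting Ovals}

The cubic in Equation \ref{curve} is irreducible over $\C(s)$. A rational root would be a
polynomial dividing $s^m$ and equal to $1$ at $s=1$, hence a power of $s$. Near $s_0$ the
only real root is $w_0$, so this power would be $w_0$. But $w_0(0)>1$.

Let $\Gamma$ be the compact Riemann surface of the cubic, and let $g'$ be its genus. It is
a real curve. Letting $w$ act as $M$ makes $\C(s)^3$ a one-dimensional vector space over
the function field of $\Gamma$. The eigenvalue $w_0$ traces an arc of $\Gamma(\R)$ over
$[0,\infty]$, along which $s$ is unramified. We call it the {\it Perron arc\/}, and write
$\pa$ and $\pd$ for its ends over $0$ and $\infty$.

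Let $\Delta(s)$ be the discriminant of the cubic, and let $r_0,r_\infty\in\{0,1\}$ be the
ramification over $0$ and $\infty$. Equation \ref{W} gives $\ord_0\Delta\ge m$ and
$\deg\Delta\le3n$. These two integers have the parities of $r_0$ and $r_\infty$. Hence
\begin{equation}\label{ends}
\ord_0\Delta-r_0\ge2\lfloor m/2\rfloor,\qquad
\deg\Delta+r_\infty\le2\lceil3n/2\rceil .
\end{equation}

\begin{lemma}\label{ovals}
Both inequalities in Equation \ref{ends} are equalities. A function on $\Gamma$ which is
regular above a point $s_*\in\C^*$ acts by a matrix regular at $s_*$. Besides the
component containing the Perron arc, $\Gamma(\R)$ has exactly $g'$ components, the
{\rm ovals}. They lie over distinct intervals $(s_{j-1},s_j)$. On those intervals the
defect of $N$ is zero and $\overline N$ is never scalar.
\end{lemma}

\startproof
The discriminant of $N$ is $\Delta/t^6$. Let $\delta$ be the sum of the defects of $N$
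over $\C^*$. By the Riemann--Hurwitz formula and Equation \ref{ends},
$$2g'+4+2\delta=r_0+r_\infty+\deg\Delta-\ord_0\Delta-6\le2g+4 .$$
So $g'+\delta\le g$. Now we sort the $g$ intervals $(s_{j-1},s_j)$ into two kinds.

In an interval of the first kind, $Q_s$ is somewhere indefinite, and there $\overline N$
has distinct real eigenvalues. The real points of $\Gamma$ over $[s_{j-1},s_j]$ and off
the Perron arc then form a nonempty compact set. It has no points over the endpoints, so it
is a union of components of $\Gamma(\R)$. By Harnack's inequality there are at most $g'$
intervals of this kind.

In an interval of the second kind, $Q_s$ is always semidefinite. It changes sign, so it
vanishes identically at some $s_*$. Then $\overline N(s_*)$ is scalar, and $N(s_*)$ is
diagonalizable with just two eigenvalues $z_0,z_1$. The matrix
\begin{equation}\label{extra}
\frac{(N-z_0I)(N-z_1I)}{s-s_*}
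\end{equation}
is regular at $s_*$. It is therefore integral over $\cO$, and represents a function
regular above $s_*$. It is not in $\cO[N]$, since the coefficient of $N^2$ has a pole. So
$s_*$ has positive defect, and there are at most $\delta$ intervals of this kind.

We conclude that $g\le g'+\delta$, so all our inequalities are equalities. Each interval
of the first kind carries exactly one oval, and there are no others. The only points of
positive defect are the points $s_*$ just found, and each has defect one. At such a point,
$\cO[N]$ and the matrix in Equation \ref{extra} span all the regular functions. At other
points of $\C^*$, the ring $\cO[N]$ already contains them.
\endproof

\section{The Invariant Tori}

\subsection{Line Bundles}

The columns of $F_x$ span a trivial bundle $F_x\cO^3$ on the Riemann sphere, which we
regard as a subsheaf of $\C(s)^3$.

\begin{lemma}\label{bundles}
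$F_x\cO^3$ is the direct image of a real line bundle $\cL_x$ on $\Gamma$. There are real
points $\pb_x\ne\pd$ over $\infty$ and $\pc_x\ne\pa$ over $0$ such that
\begin{equation}\label{twist}
\cL_{x+\sigma}=\cL_x(\pb_x-\pc_x),\qquad\cL_{x+\tau}=\cL_x(\pb_x-\pd).
\end{equation}
Both families are $2\sigma$-periodic, $\pb_{x+\tau}=\pb_{x+\sigma}$, and
$\pc_{x+\tau}=\pc_x$. Moreover
\begin{equation}\label{div}
\dv s=\pa+\pc_0+\pc_\sigma-\pd-\pb_0-\pb_\sigma,\qquad
\dv w=\sum_{i\le m}\pc_{x_i}+k\pd-\sum_{i\le n}\pb_{x_i}.
\end{equation}
\end{lemma}

\startproof
For the first claim we must show that each stalk is preserved by the functions regular
above it. Over $\C^*$ the matrix $F_x$ is invertible, and Lemma \ref{ovals} applies.

At $0$ and $\infty$ we work with convergent power series. By Lemma \ref{perron}, the
spectral projection onto $u_x$ is regular there. So the stalk splits into a Perron summand
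of rank one and a summand which we identify with
$\Lambda_x=\cO\bar\psi_x+\cO\bar\psi_{x+\sigma}$. At both points, Equation \ref{hill} gives
$$\Lambda_{x+\sigma}=\cO\,s\bar\psi_x+\cO\bar\psi_{x+\sigma},\qquad
\Lambda_{x+2\sigma}=s\Lambda_x .$$
Equation \ref{psi} then gives $\Lambda_{x+\tau}=\Lambda_x$ at $0$, and
$\Lambda_{x+\tau}=\Lambda_{x+\sigma}$ at $\infty$. Since $w\Lambda_x=\Lambda_{x+\omega}$,
the function $w/s^{\lfloor m/2\rfloor}$ preserves $\Lambda_x$ at $0$, and
$w/s^{\lceil n/2\rceil}$ preserves it at $\infty$. By equality in Equation \ref{ends}, the
discriminants of these two functions on the non-Perron sheets vanish to orders $r_0$ and
$r_\infty$. These orders are at most $1$, so the defects vanish and the two functions
generate all regular functions on those sheets. This proves the first claim.

At $0$, the matrix $E_x$ is regular and invertible, and $H_x$ is regular with determinant
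$s$. At $\infty$, both $H_x^{-1}$ and
$$H_x^{-1}E_x=I+(t/s)V_x\otimes(e_x-h_x)$$
are regular with determinant $1/s$. Each of the last three matrices therefore changes the
line bundle by one point. The formulas for $\Lambda_x$ locate these points: $\pc_x$ supports
$\Lambda_x/\Lambda_{x+\sigma}$ at $0$, $\pb_x$ supports $\Lambda_{x+\sigma}/\Lambda_x$ at
$\infty$, and the third point is $\pd$. The same formulas give the periodicity and $\dv s$.
The formula for $\dv w$ follows from $w\cL_0=\cL_\omega$.
\endproof

\subsection{The Integrals}

If $m$ is odd then $\pc_0=\pc_\sigma$, since $w$ has order $s^{m/2}$ there. In this case put
$J_0=0$. If $m$ is even, then $W(0)$ is diagonal, and its entries are the values of
$w/s^{m/2}$ at $\pc_0$ and $\pc_\sigma$. Let $J_0$ be their difference. When the two points
are distinct we have $r_0=0$, so $J_0\ne0$ by the proof above, and its sign tells them apart.
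Define $J_\infty$ in the same way from $n$, $W(\infty)$, $\pb_0$ and $\pb_\sigma$. Both
functions are analytic on $\cC(n,k)$. We define
$$\cI=(p,\,q,\,J_0,\,J_\infty).$$

The value of $\cI$ determines $\Gamma$, the functions $s,w$, and all the marked points. The
map $R_\sigma$ reverses the signs of $J_0$ and $J_\infty$, and $R_\tau$ reverses only that of
$J_\infty$. By Lemma \ref{Z}, $1/Z$ is $p(0)$ times the coefficient of $s^n$ in $q$. So $\cI$
is proper, by Lemma \ref{proper}.

\subsection{Reconstructing the Seed}

Fix a nonempty fiber $\cal F$ of $\cI$. Let $\iota$ send a seed in $\cal F$ to the class of
$\cL_0$. This bundle has degree $g'+2$, because its direct image is trivial of rank three.

\begin{lemma}\label{iota}
$\cal F$ is an embedded analytic submanifold, and $\iota$ is a diffeomorphism from $\cal F$
onto one component of the space of real line bundles of degree $g'+2$.
\end{lemma}

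\startproof
{\it Injectivity.} Put $\cN_x=\cL_x(-\pb_{x+\sigma}-\pd)$. The sections of $\cL_x$ restrict
isomorphically to the divisor $s=\infty$, which contains $\pb_{x+\sigma}+\pd$. So $\cN_x$ has
a one-dimensional space of sections, and $\cL_x(-\pd)$ has a two-dimensional one. By Equation
\ref{frame}, $\psi_x$ is a section of $\cL_x$ and of $s^{-1}\cL_{x+\sigma}$. The latter agrees
with $\cN_x$ over $\infty$. Hence $\psi_x$ spans the sections of $\cN_x$. Its value at $s=1$
is $V_x$. So $\cL_0$ determines all the $P_x$, up to a common projective map.

{\it Continuity.} The three constant sections generate $\cL_0$, and the resulting map
$\Gamma\to\C{\rm P}^2$ is the left eigenvector of $M$. Near a given seed, represent this
eigenvector by a nonzero row of the adjugate of $M-wI$. Its entries are sections of $\cO(D)$,
for a fixed divisor $D$, and they vary continuously. If $D'$ is their divisor of common zeros,
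then $\cL_0\cong\cO(D-D')$. Common zeros persist in limits and $\deg D'$ is constant, so $D'$
varies continuously.

{\it A local inverse.} Let $\cL'_0$ be a real line bundle close to $\cL_0$. For $x$ in a large
finite box, define $\cL'_x$ and $\cN'_x$ by the same twists as before. Triviality of a bundle
on the sphere is an open condition, so the $\cL'_x$ have trivial direct images. Choose real
sections $\psi'_x$ spanning the sections of $\cN'_x$, which deform the $\psi_x$ analytically and
satisfy $\psi'_{x+\omega}=w\psi'_x$. Equations \ref{twist} and \ref{div} give
$$\cN'_{x+\sigma}=\cL'_x(-\pc_x-\pd),\quad \cN'_{x+\tau}=\cL'_x(-2\pd),\quad
s\cN'_{x+\tau-2\sigma}=\cL'_x(-\pa-\pd).$$
So $\psi'_x,\psi'_{x+\sigma},\psi'_{x+\tau},s\psi'_{x+\tau-2\sigma}$ all lie in the
two-dimensional space of sections of $\cL'_x(-\pd)$. They satisfy Equation \ref{psi} with
nearby constant coefficients.

The values $V'_x$ at $s=1$ therefore satisfy (a) and (b). They define a seed $S'$, because
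convexity is an open condition. Since (a) and (b) prescribe the construction of the tiling, the
$V'_x$ agree with the tiling of $S'$ on as large a box as we need.

Trivialize the direct image of $\cL'_0$ by its global sections. Then
$s\psi'_{-\sigma},\psi'_0,\psi'_\sigma$ are the constant vectors $V'_{-\sigma},V'_0,V'_\sigma$.
Equation \ref{psi} determines all the other $\psi'_x$ from these three, since any two of the
four vectors attached to a line determine the other two. Hence the $\psi'_x$ are exactly the
vectors which Lemma \ref{flat} attaches to $S'$ and the lifts $V'_x$. The monodromy of $S'$ is
thus multiplication by $w$, and its line bundles are the $\cL'_x$. So $S'\in\cal F$ and
$\iota(S')=\cL'_0$.

This analytic local inverse is an immersion into $\cC(n,k)$. A first order deformation of
$\cL_0$ which leaves the seed projectively unchanged alters $M$ only by a constant conjugation.
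It is therefore trivial, because the bundle is recovered as $\cO^3$ with $w$ acting by $M$.

{\it Connectedness.} The image of $\iota$ is now open and compact, so it is a union of
components. We claim that $\cL_0$ is non-orientable over every oval. Its degree then determines
its orientability over the remaining component of $\Gamma(\R)$, and the lemma follows.

Let $(s,z)$ run over the oval above $(s_{j-1},s_j)$, where $z$ is the eigenvalue of $N$. By
Lemma \ref{ovals}, the image of $\overline N(s)-zI$ is a line $l$, and the fiber of $\cL_0$ is
$\R^2/l$. The map $(s,z)\mapsto(s,l)$ embeds the oval in the annulus
$[s_{j-1},s_j]\times\R{\rm P}^1$ as the zero set of $Q$. Since $Q$ has opposite signs on the two
boundary circles, this curve separates them. So $l$ winds once around $\R{\rm P}^1$, and
$\R^2/l$ traces a M\"obius band.
\endproof

\subsection{Proof of Theorem \ref{tori}}

Lemma \ref{iota} makes each fiber a flat torus of dimension $g'\le g$. The seed $S_x$ has line
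bundle $\cL_x=\cL_0(D_x)$, where the divisor $D_x$ is given by Equation \ref{twist} and depends
only on the fiber. So $R_x$ is a translation whenever it preserves the fiber. This happens for
all $x\in2\Z^2$, and for all $x$ when $n$ and $m$ are odd.

It remains to find the generic dimension. By Lemma \ref{perron} and Equation \ref{W}, $p$ has
degree at most $\lfloor n/2\rfloor$, and the exponents in $q$ lie between $\lceil m/2\rceil$ and
$n$. Since $M(1)=I$, the cubic vanishes to order three at $s=w=1$. This gives five independent
affine conditions:
$$p(1)=q(1)=3,\qquad p'(1)=m,\qquad q'(1)=2m,\qquad q''(1)-p''(1)=m(m-1).$$
Also $p$ and $q$ determine $J_0$ and $J_\infty$ up to sign. So the rank of $d\cI$ is at most
$$\lfloor n/2\rfloor+\lfloor(n+k)/2\rfloor-3=\dim\cC(n,k)-g .$$
The rank is maximal off a proper analytic subset. There the fibers have dimension at least $g$,
and hence exactly $g$. This completes the proof.

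\medskip\noindent
{\bf Remark:} An orbit need not be dense in its torus, as the type $(5,1)$ shows. We do not
determine the orbit closures.

\section{Periodicity and Shape}

\subsection{Periodicity}

For the types $(4,1)$ and $(4,2)$ we have $g=0$. The fibers are points, so $T_{n,k}^2$ is the
identity.

For the type $(5,1)$ there is a single point $\pb=\pb_x$. Equation \ref{div} gives
$\dv(w/s^2)=3\pd-2\pa-\pb$. So $w/s^2-1$ has degree three. It vanishes on the divisor $s=1$,
because $(w-s^2)/t$ is regular there. Hence $3\pd$ is linearly equivalent to a fiber of $s$, and
so to $2\pb+\pd$. That is, $2(\pd-\pb)$ is principal. Since $\omega=4\sigma+\tau$, the map
$T_{5,1}^8=R_{-2\tau}$ is translation by this class. This proves Corollary \ref{period}.

\subsection{Asymptotic Shape}

We now prove Theorem \ref{shape}. The eigenvalues of $G$ are constant on each fiber of $\cI$,
and an orbit meets at most two fibers.

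\medskip\noindent
{\bf Non-real eigenvalues.} There is a unique conformal structure on the canonical chart for
which $\overline G$ is a similarity. It is the same for all the $S_x$. The ratio of circumradius
to inradius in this structure is a continuous function on each compact fiber, so it is bounded.

\medskip\noindent
{\bf Distinct real eigenvalues.} Let $p_1,p_2\in\Gamma$ be the corresponding points over $s=1$,
and let $\phi_1,\phi_2$ be the corresponding eigenfunctionals. In the canonical chart put
$$\varrho_x=\max_{S_x}|\phi_1|\big/\max_{S_x}|\phi_2| .$$
For $x\in2\Z^2$, the divisor $D_x$ has degree zero and is linear in $x$. Explicitly,
$$D_{2\sigma}=\pb_0+\pb_\sigma-\pc_0-\pc_\sigma,\qquad D_{2\tau}=\pb_0+\pb_\sigma-2\pd .$$
Extend linearly to $x\in\R^2$. Let $\Omega_x$ be the harmonic function on $\Gamma$, unique up to
a constant, with a singularity $c\log|z|$ at each point having coefficient $c$ in this divisor.
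Here $z$ is a local coordinate. Put $\kappa(x)=\Omega_x(p_1)-\Omega_x(p_2)$.

Fix a Hermitian metric on $\cL_0$. Every line bundle of the same degree has a metric of the same
curvature, unique up to scale and varying continuously with the bundle. On $\cL_x$, for
$x\in2\Z^2$, its norm is the original norm times $e^{\Omega_x}$. Take the largest norm of the
sections $F_xV_{x_i}$ at $p_1$, and divide by their largest norm at $p_2$. The result is a
continuous positive function of the class of $S_x$ in the fiber. It is also a constant times
$\varrho_xe^{\kappa(x)}$. By compactness,
$$\log\varrho_x=-\kappa(x)+O(1).$$
This extends to all $x\in\Z^2$, since a single step changes $\log\varrho$ by a bounded amount.

We have $\kappa(\omega)=0$, because $\Omega_\omega=-\log|w|$. Our direction of iteration is
$\sigma$ when $k\ge1$ and $2\sigma-\tau$ when $k=0$. It is independent of $\omega$, so it suffices
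to show that $\kappa$ is not identically zero. We count zeros of a differential, in the manner of
[{\bf Kri}].

Suppose $\kappa=0$. Choose $x\ne0$ in $\R^2$ so that $p_1$ is a critical point of $\Omega_x$ along
$\Gamma(\R)$. As $\Omega_x$ is invariant under conjugation, such critical points are zeros of the
meromorphic differential $\partial\Omega_x$. It has $2g'-2$ more zeros than poles, and each of the
$g'$ ovals carries at least two of them.

By Lemma \ref{ovals}, the real non-Perron points over $[s_g,\infty]$ contain no closed curve. So
they form an arc from $\pb_0$ to $\pb_\sigma$ if these points are distinct, and a single point
otherwise. If $\pb_0,\pb_\sigma$ are distinct poles, then $\Omega_x$ tends to the same infinity at
both, and the arc carries an odd number of zeros. The same holds for $\pc_0,\pc_\sigma$ over
$[0,s_0]$. Counting two zeros per oval and one per such arc leaves at most one zero over. It leaves
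none if the $\pb$ points are not poles.

Since $s_0<1$, the points $p_1,p_2$ lie together on an oval or on the $\pb$ arc. On an oval, $p_1$
and Rolle's theorem give three zeros, hence four by parity. On the arc they give two, hence three
by parity if its ends are poles. In every case there are too many zeros. So $\kappa\ne0$, and
$\varrho$ grows or decays exponentially along the orbit.

\medskip\noindent
{\bf Existence.} Let $k\ge1$. In the coordinates of \S4.2, send $\eta_n$ to infinity and keep the
rest fixed, so that $B_n\to A_1$. Let $\phi$ vanish on $V_1,V_2$ and equal $1$ on $V_n$. By
Equation \ref{hformula}, $G=\eta_nV_1\otimes\phi+G'$, where $G'$ converges. Moreover
$$\phi(G'V_1)=\sum_{j=3}^n\phi(V_j)f_j(V_1)\ge\phi(V_3)f_3(V_1),$$
so this number has a positive limit $c$. The characteristic polynomial of $G$ is therefore
$$z^3+mz^2-(c+o(1))\eta_nz+O(\eta_n).$$
Its discriminant is positive for large $\eta_n$. This is an open condition, and the proof of
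Theorem \ref{shape} is complete.

\medskip\noindent
{\bf Remark:} The April 2013 version of [{\bf Sch4}] asserts in \S7.2 that all spirals of types
$(4,1)$ and $(4,2)$ can be made self-similar. Theorem \ref{shape} shows that this needs a further
hypothesis. By Corollary \ref{period} such a spiral is invariant under a linear map, but that map
need not be conjugate to a similarity.

\section{References}

{\parindent=0pt\parskip=6pt

[{\bf AI}] Q. Aboud, A. Izosimov, {\it The limit point of the pentagram map and infinitesimal
monodromy}, arXiv:2006.07413.

[{\bf Bea}] A. Beauville, {\it Jacobiennes des courbes spectrales et syst\`emes hamiltoniens
compl\`etement int\'egrables}, Acta Math. {\bf 164}, 1990.

[{\bf Gal}] S. Galkin, {\it The conifold point}, arXiv:1404.7388.

[{\bf GH}] B. Gross, J. Harris, {\it Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup.
{\bf 14}, 1981.

[{\bf Gli}] M. Glick, {\it The limit point of the pentagram map}, arXiv:1707.02320.

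[{\bf IP}] A. Izosimov, P. Pylyavskyy, {\it The dimer model and dynamical incidence geometry},
arXiv:2512.15499.

[{\bf Izo}] A. Izosimov, {\it The pentagram map, Poncelet polygons, and commuting difference
operators}, arXiv:1906.10749.

[{\bf KO}] R. Kenyon, A. Okounkov, {\it Planar dimers and Harnack curves}, Duke Math. J.
{\bf 131}, 2006.

[{\bf Kri}] I. Krichever, {\it Amoebas, Ronkin function and Monge--Amp\`ere measures of algebraic
curves with marked points}, arXiv:1310.8472.

[{\bf MB}] G. Mar\'\i\ Beffa, {\it On the integrability of the shift map on twisted pentagram
spirals}, arXiv:1406.6740.

[{\bf McK}] H. P. McKean, {\it Boussinesq's equation on the circle}, Comm. Pure Appl. Math.
{\bf 34}, 1981.

[{\bf MM}] P. van Moerbeke, D. Mumford, {\it The spectrum of difference operators and algebraic
curves}, Acta Math. {\bf 143}, 1979.

[{\bf OST1}] V. Ovsienko, R. Schwartz, S. Tabachnikov, {\it The pentagram map: A discrete
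integrable system}, Comm. Math. Phys. {\bf 299}, 2010, 409--446.

[{\bf OST2}] V. Ovsienko, R. Schwartz, S. Tabachnikov, {\it Liouville--Arnold integrability of the
pentagram map on closed polygons}, Duke Math. J. {\bf 162}, 2013.

[{\bf Sch1}] R. Schwartz, {\it The pentagram map}, Experiment. Math. {\bf 1}, 1992, 71--81.

[{\bf Sch2}] R. Schwartz, {\it The pentagram map is recurrent}, Experiment. Math. {\bf 10}, 2001,
519--528.

[{\bf Sch3}] R. Schwartz, {\it Discrete monodromy, pentagrams, and the method of condensation},
J. Fixed Point Theory Appl. {\bf 3}, 2008, 379--409.

[{\bf Sch4}] R. Schwartz, {\it Pentagram spirals}, arXiv:1304.5708.

[{\bf Sol}] F. Soloviev, {\it Integrability of the pentagram map}, Duke Math. J. {\bf 162}, 2013.

[{\bf Van}] J. Vandergraft, {\it Spectral properties of matrices which have invariant cones},
SIAM J. Appl. Math. {\bf 16}, 1968.

[{\bf Zwi}] M. Zwierzy\'nski, {\it Area-normalized pentagram map dynamics: spectral flattening and
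elliptic asymptotics}, arXiv:2608.11781.

}

\end{document}
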